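\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\G}{\mathcal{G}}
\numberwithin{equation}{section}

\begin{document}

\title{Balanced shellings with few changes of direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simplicial complex, balancedness, shellability, combinatorial manifold, strong factorization}
\subjclass[2020]{05E45, 57Q15}

\begin{abstract}
Juhnke-Kubitzke and Venturello proved that PL homeomorphic balanced combinatorial $d$-manifolds with boundary are connected by shellings and inverse shellings that preserve balancedness. We show that the moves can be chosen so that the number of switches between the two kinds is at most linear in the number of facets, and at most linear in the number of vertices if $d\leq 3$. The first bound is optimal up to a constant factor for every $d\geq 4$, and the second for $d=2,3$. For sufficiently fine barycentric subdivisions, $2d+2$ runs of shellings suffice and $d$ may be needed. The results also hold without colors, and so they refine Pachner's theorem.
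\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a combinatorial $d$-manifold with boundary. An \emph{elementary shelling} deletes a facet $F$ that meets $\partial P$ in the union of some, but not all, of the $(d-1)$-faces of $F$. This move and its inverse preserve the PL type, and Pachner \cite{Pac} showed that they connect any two PL homeomorphic manifolds with boundary. A $d$-dimensional complex is \emph{balanced} if its graph has a proper coloring with $d+1$ colors. Answering a question of Izmestiev, Klee and Novik \cite{IKN}, Juhnke-Kubitzke and Venturello obtained the balanced version of Pachner's theorem.

\begin{theorem}\cite[Theorem 1.2]{JKV}\label{thm:JKV}
Any two PL homeomorphic balanced combinatorial manifolds with boundary are connected by shellings and inverse shellings through balanced manifolds.
\end{theorem}

For $d\geq 4$ no computable function of the two manifolds bounds the number of moves, since the homeomorphism problem is undecidable \cite{Mar}. One can still ask how the moves may be ordered. For several related kinds of moves, a single change of direction is enough. In simple homotopy theory all expansions can be performed before all collapses \cite{Coh}. Adiprasito and Pak \cite{AP} proved Alexander's conjecture that stellar subdivisions can be performed before welds, and Burton and He \cite{BH} found such unimodal sequences for one-vertex triangulations of $3$-manifolds. The proof of Theorem \ref{thm:JKV} gives no control of this kind: it simulates a sequence of cross-flips of unknown length, and changes direction for each of them.

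Write $P\searrow K$, or $K\nearrow P$, if $K$ arises from $P$ by a possibly empty sequence of shellings. Any sequence of moves from $\Delta$ to $\Gamma$ can be grouped into a \emph{zigzag}
\begin{equation}\label{eq:zigzag}
\Delta=K_0\nearrow P_1\searrow K_1\nearrow P_2\searrow\cdots\nearrow P_p\searrow K_p\cong\Gamma
\end{equation}
with $p$ \emph{peaks}. Let $\|\Delta\|$ denote the number of vertices of $\Delta$ if $d\leq 3$, and the number of facets if $d\geq 4$. Our main result bounds the number of peaks.

\begin{theorem}\label{thm:main}
Any two PL homeomorphic balanced combinatorial $d$-manifolds with boundary $\Delta$ and $\Gamma$ are connected by a zigzag with at most $\|\Delta\|+\|\Gamma\|$ peaks in which every step preserves balancedness. The zigzag can be chosen to carry a given coloring of $\Delta$ to a given coloring of $\Gamma$.
\end{theorem}

The bound in terms of facets is valid for $d\leq 3$ as well. Moreover, the proof works for any number $m\geq d+1$ of colors, and hence for uncolored manifolds. To our knowledge, the statement is new in that case too.

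The examples above suggest that one peak, or a number of peaks depending only on $d$, might suffice. This is false, and Theorem \ref{thm:main} has the right order of magnitude in every dimension $d\geq2$.

\begin{theorem}\label{thm:sharp}
For every $d\geq 2$ there are a constant $c_d>0$ and arbitrarily large pairs $\Delta,\Gamma$ of PL homeomorphic balanced $d$-manifolds with boundary such that every zigzag from $\Delta$ to $\Gamma$, balanced or not, has at least $c_d(\|\Delta\|+\|\Gamma\|)$ peaks.
\end{theorem}

A bound depending only on $d$ does hold after enough barycentric subdivisions, and the number of subdivisions can be chosen for each manifold separately.

\begin{theorem}\label{thm:fine}
Let $d\geq 2$.
\begin{enumerate}
\item Every $d$-manifold with boundary $\Delta$ has a threshold $k(\Delta)\geq1$ with the following property. If $\Delta$ and $\Gamma$ are PL homeomorphic, $k\geq k(\Delta)$ and $l\geq k(\Gamma)$, then $\sd^k\Delta$ and $\sd^l\Gamma$ are connected by a balanced zigzag with at most $2d+2$ peaks.
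\item There is a $d$-manifold with boundary $\Lambda$ such that, for every $k$ and all sufficiently large $l$, every zigzag from $\sd^k\Lambda$ to $\sd^l\Lambda$ has at least $d$ peaks.
\end{enumerate}
\end{theorem}

Our proof uses neither cross-flips nor bistellar flips. We erase the faces of $\Delta$, and separately those of $\Gamma$, at the rate of one shellable ball per peak. What is left may be subdivided freely, and subdividing creates no new peaks. The collar in this argument is Pachner's, and reaching interior facets through a tunnel is an idea from \cite{JKV}. From \cite{IKN} we take the strategy of making the two ends disjoint and coloring everything in between afterwards.

Section \ref{sec:background} collects facts about shellings and subdivisions. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:open} lists what remains open.

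\section{Shellings and subdivisions of simplicial complexes}\label{sec:background}

\subsection{Simplicial complexes and combinatorial manifolds}
All complexes are finite and simplicial. A manifold is a connected combinatorial manifold of dimension $d\geq 2$; for $d=1$, Theorem \ref{thm:main} is trivial. We use standard PL topology as in \cite{RS,Zee}.

We write $f_i$ for the number of $i$-faces. A \emph{ridge} is a $(d-1)$-face, and a \emph{gallery} is a sequence of facets in which consecutive members share a ridge. Any two facets of a manifold are joined by a gallery. A face is identified with the simplex it generates. Two complexes are \emph{disjoint} if they have no common vertex.

To \emph{star} a face is to perform a stellar subdivision at it; starring a vertex just renames it. Starring all nonempty faces in order of decreasing dimension gives the barycentric subdivision $\sd$. When a face of a complex is starred, it is starred in every subcomplex containing it, and the subcomplexes keep their names.

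Colorings will come from the following extension theorem.

\begin{theorem}\cite[Theorem 3.1]{IKN}\label{thm:IKN}
Let $Z$ be a $d$-dimensional complex and let $m\geq d+1$. Every proper $m$-coloring of a subcomplex $X$ extends to a proper $m$-coloring of $Z$ after starring suitable faces outside $X$.
\end{theorem}

\subsection{Relative shellings}
Let $E$ be a subcomplex of $C$. We allow $E$ to be \emph{void}, that is, to have no faces at all. A \emph{shelling} of $(C,E)$ is an ordering $F_1,\dots,F_t$ of the facets of $C$ outside $E$ with the following property: the faces of $F_i$ that lie neither in $E$ nor in an earlier facet are exactly those containing some $R_i\subseteq F_i$, the \emph{restriction face}. For void $E$ this is a shelling of $C$. We call a ball \emph{freely shellable} if each of its facets begins a shelling.

In our applications all $F_i$ have the same dimension. If $E$ is not void, the number of $i$ with $R_i=F_i$ is then $|\chi(C)-\chi(E)|$. Now let $P$ be a manifold with boundary, let $\Phi$ be generated by some of its facets, and let $K$ be generated by the others. At each stage of a sequence of shellings, the boundary consists of the remaining faces that lie in $\partial P$ or in a deleted facet. Therefore
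\begin{equation}\label{eq:criterion}
P\searrow K\iff (\partial P\cup\Phi,\partial P)\text{ is shellable and }\chi(\partial P\cup\Phi)=\chi(\partial P).
\end{equation}
In particular, $P\searrow K$ if $\Phi$ and $\Phi\cap\partial P$ are contractible and form a shellable pair.

The next two lemmas are essentially known; see \cite{PB,AB}. We include proofs of the versions that we need.

\begin{lemma}\label{lem:stellar}
Starring a face preserves shellability of pairs, free shellability of balls, and the relation $\searrow$.
\end{lemma}

\begin{proof}
Star $\tau$ with new vertex $w$, and let $F\supseteq\tau$ be a facet with restriction face $R$. List the vertices $x_1,\dots,x_k$ of $\tau$, beginning with those in $R$. In the shelling, replace $F$ by the facets $(F\setminus\{x_i\})\cup\{w\}$ for $i=1,\dots,k$. The $i$th of them has restriction face $\{x_1,\dots,x_{i-1}\}\cup(R\setminus\tau)$, together with $w$ if $x_i\in R$. If $R=\emptyset$, any of them can come first. The last claim follows from \eqref{eq:criterion}.
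\end{proof}

\begin{lemma}\label{lem:derived}
Let $C$ be a combinatorial ball. Let $E$ be void, or $\partial C$, or a full-dimensional ball in $\partial C$. For all large $n$, the pair $(\sd^nC,\sd^nE)$ is shellable and $\sd^nC$ is freely shellable.
\end{lemma}

\begin{proof}
There is a PL homeomorphism from $C$ to the simplex $\{x\geq0,\ \sum x_i=1\}$ that takes $E$ to a union of facets $\{x_i=0\}$, $i\in I$. It is linear on the faces of some iterated derived subdivision \cite[Chapter 1, Lemma 4]{Zee}. Every triangulation of a convex polytope has a regular iterated derived subdivision \cite[Theorem 4]{AI}. By Lemma \ref{lem:stellar} we may thus assume that $C$ is a regular triangulation of the simplex. This means that there are linear forms $\ell_F$, one for each facet, such that $\ell_G\leq\ell_F$ on the cone over $F$, with equality exactly on the cone over $F\cap G$.

We use a line shelling \cite{BM}. Take a generic vector $q$ with $q_i<0$ exactly for $i\in I$, and order the facets by decreasing $\ell_F(q)$. Given $F$, write $q=\sum_{v\in F}\lambda_vv$ and put $R=\{v:\lambda_v<0\}$.

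Let $R\subseteq\tau\subseteq F$, and let $x$ be in the relative interior of $\tau$, with $x=0$ if $\tau=\emptyset$. For small $\varepsilon>0$, the point $x+\varepsilon q$ is interior to the cone over $F$. Hence $\tau\notin E$, and $\ell_G(q)<\ell_F(q)$ for every other facet $G\supseteq\tau$.

Conversely, let $v\in R$. If $F\setminus\{v\}$ lies in $\{x_i=0\}$, then $q_i=\lambda_vv_i<0$, so it belongs to $E$. Otherwise it lies in a second facet $G$, and $(\ell_G-\ell_F)(q)=\lambda_v(\ell_G-\ell_F)(v)>0$. Thus $R$ is the restriction face of $F$. If $E$ is void, choosing $q$ inside a given facet makes that facet the first.
\end{proof}

\section{Balanced zigzags with few peaks}\label{sec:upper}

Let $s(\Delta)$ be the smallest number of freely shellable $d$-balls, all subcomplexes of $\Delta$, whose union is $\Delta$. Both upper bounds will be deduced from the following statement.

\begin{theorem}\label{thm:cover}
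Let $\Delta$ and $\Gamma$ be disjoint PL homeomorphic $d$-manifolds with boundary, properly colored with $m\geq d+1$ colors. There is a zigzag from $\Delta$ to $\Gamma$ with at most $s(\Delta)+s(\Gamma)$ peaks that takes place inside a single properly $m$-colored complex, whose coloring extends the given ones.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item[{\sf Step 1:}] We show how one run of shellings can remove a ball from the interior of a manifold, and then remove unwanted faces of its boundary.
\item[{\sf Step 2:}] Repeating this, we pass from $\Delta$ to a manifold disjoint from $\Delta$ with at most $s(\Delta)$ peaks.
\item[{\sf Step 3:}] We subdivide the zigzags obtained from $\Delta$ and $\Gamma$ so that their ends match, and we color the result.
\end{enumerate}

\subsection{Step 1: Collars, tunnels and boundary faces}
We first recall the collar construction from \cite{Pac}, which is also used in \cite{JKV}.

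\begin{lemma}\label{lem:collar}
For every manifold with boundary $\Delta$ there is a manifold $P\searrow\Delta$ such that $\Delta$ is disjoint from $\partial P$.
\end{lemma}

\begin{proof}
Let $v$ be a boundary vertex. By \cite[Theorem 5.8]{Pac}, the sphere $\lk_{\partial\Delta}(v)$ bounds a shellable ball $\Omega$ in which it is induced. Attach $v*\Omega$, using new vertices for the interior of $\Omega$. The pair $(v*\Omega,\Omega)$ is shellable, so the new manifold shells to the old one, and $v$ is now interior. Do this in turn for all vertices of $\partial\Delta$.
\end{proof}

\begin{lemma}\label{lem:tunnel}
Let $P$ be a manifold with boundary. Let $X$ be a subcomplex and $B$ a freely shellable $d$-ball in $P$, both disjoint from $\partial P$. Suppose that $G_1,\dots,G_k$ is a gallery such that
\begin{enumerate}
\item $G_1$ has a ridge in $\partial P$ and $G_k$ has a ridge $\rho$ in $B$,
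\item none of the $G_i$ and none of the ridges $G_i\cap G_{i+1}$ lies in $X\cup B$.
\end{enumerate}
After starring faces outside $X\cup B$, there is a sequence of shellings of $P$ that removes all facets of $B$ and no other facet of $X$.
\end{lemma}

\begin{proof}
We may assume that the $G_i$ are distinct. Write $\rho=\{x_1,\dots,x_d\}$ and $G_k=\rho\cup\{y\}$. For $i=1,\dots,d+1$, star the facet $\{w_1,\dots,w_{i-1},x_i,\dots,x_d,y\}$ with a new vertex $w_i$. This creates inside $G_k$ the facets
\[
H_i=\{w_1,\dots,w_i,x_i,\dots,x_d\},\qquad 1\leq i\leq d+1.
\]
The last one, $H=H_{d+1}$, lies in the interior of $G_k$. Let $B'=B\cup H_1\cup\dots\cup H_{d+1}$. The pair $(B',H)$ is shellable: take $H_d,\dots,H_1$, and then a shelling of $B$ that begins with the facet containing $\rho$.

Deleting $H_1,\dots,H_{d+1}$ from the subdivided simplex $G_k$ is a sequence of shellings, so what remains is a ball. We can therefore continue the given gallery through this ball to a ridge $\eta\neq H\cap H_d$ of $H$. Shorten the gallery if necessary, and star its facets and the ridges it crosses, including its initial ridge in $\partial P$ and $\eta$. The new vertices form a path $\alpha$ from $\partial P$ to the interior of $\eta$, which otherwise avoids $X\cup B'\cup\partial P$.

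Now star all faces meeting $\alpha$ in order of decreasing dimension, and do so a second time. The facets outside $B'$ that meet $\alpha$ then form a regular neighborhood $T$ of $\alpha$ in the closure of $P\setminus B'$. It is a ball disjoint from $X$. It meets $\partial P$ in a $(d-1)$-ball, and it meets $B'$ in a $(d-1)$-ball interior to $\eta$.

Thus $T\cup H$ is a ball disjoint from $X\cup B$. By Lemma \ref{lem:derived}, we can star faces of this ball until $(T\cup H,T\cap\partial P)$ is shellable. By Lemma \ref{lem:stellar}, $(B',H)$ is still shellable. Hence so is $(T\cup B',T\cap\partial P)$, and \eqref{eq:criterion} applies.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $\sigma$ be a nonempty boundary face of a manifold $Q$. After starring faces that properly contain $\sigma$, the manifold $Q$ shells to its subcomplex of faces not containing $\sigma$.
\end{lemma}

\begin{proof}
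Star all faces that properly contain $\sigma$, in order of decreasing dimension. This replaces the link of $\sigma$ by its barycentric subdivision. By Lemma \ref{lem:derived}, after $n\geq1$ such rounds the link is a ball $L$ with $(L,\partial L)$ shellable.

Let $\gamma\in L$ be nonempty and let $\sigma'\subseteq\sigma$. The vertices of $\gamma$ were created in the last round, so $\sigma'\cup\gamma$ and $\sigma\cup\gamma$ are interior to the same face of the previous triangulation. It follows that $(\sigma*L)\cap\partial Q=\sigma*\partial L$. The pair $(\sigma*L,\sigma*\partial L)$ is shellable, so the facets containing $\sigma$ can be removed by shellings. No face of $\partial\sigma*L$ is lost, because the facets of this complex are interior ridges of $Q$.
\end{proof}

\subsection{Step 2: Erasing a manifold}

\begin{proposition}\label{prop:erase}
For every manifold with boundary $\Delta$ there is a zigzag with at most $s(\Delta)$ peaks from $\Delta$ to a manifold disjoint from $\Delta$.
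\end{proposition}

\begin{proof}
Let $P$ be as in Lemma \ref{lem:collar}. Take a smallest cover $B_1,\dots,B_s$ of $\Delta$ by freely shellable balls. Order it so that each $B_j$ has a ridge in $\partial\Delta$ or in an earlier ball. Let $X_j$ be generated by the facets of $\Delta$ that are not in $B_1\cup\dots\cup B_j$. Then $X_0=\Delta$, and $X_s$ has no vertices.

Starting from $K_0=\Delta$ and $P_1=P$, we construct $K_{j-1}\nearrow P_j\searrow K_j$ such that
\begin{enumerate}
\item[(a)] up to renaming vertices, $P_j$ arises from $P$ by starring faces outside $X_{j-1}$,
\item[(b)] $P_j\cap\Delta=X_{j-1}$ and $K_j\cap\Delta=X_j$.
\end{enumerate}
Whenever the construction of $K_j$ stars a face, that face will lie outside $\Delta$, and we star it in the union of all complexes built so far. By Lemma \ref{lem:stellar}, this preserves all earlier relations.

Suppose that $P_j$ is given, and let $B\subseteq P_j$ correspond to $B_j$ under (a). By Lemma \ref{lem:stellar}, $B$ is freely shellable. Since $P\searrow\Delta$, every facet of $P$ outside $\Delta$ can be reached from $\partial P$ by a gallery outside $\Delta$. By our choice of the order, $B$ can therefore be reached from $\partial P_j$ by a gallery of facets outside $X_{j-1}$. Stop this gallery just before it first enters $B$. Every ridge of $X_{j-1}\cup B$ lies in a facet of that complex, so Lemma \ref{lem:tunnel} applies with $X=X_{j-1}$. It gives $P_j\searrow Q$, where $X_j\subseteq Q$ and all facets of $B$ have been removed.

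A face of $Q\cap\Delta$ outside $X_j$ lies in $B$, and hence in $\partial Q$. Remove these faces one at a time, in order of decreasing dimension, using Lemma \ref{lem:peel}. When $\sigma$ is treated, no face of the current manifold that properly contains $\sigma$ belongs to $\Delta$. So no face of $\Delta$ is starred, and $X_j$ is kept. We arrive at $K_j$ with $K_j\cap\Delta=X_j$.

Finally, take a copy of $P_j$ and star all of its faces outside $K_j$, in order of decreasing dimension and with vertices not used before. Call the result $P_{j+1}$. Then $P_{j+1}\searrow K_j$ by Lemma \ref{lem:stellar}. Every face of $P_{j+1}$ outside $K_j$ has a new vertex, so $P_{j+1}$ satisfies (a) and (b).
\end{proof}

\subsection{Step 3: Matching the ends and coloring}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Apply Proposition \ref{prop:erase} to $\Delta$ and to $\Gamma$, on disjoint vertex sets. Let $K$ and $K'$ be the ends of the two zigzags, and let $Z$ be the union of all complexes occurring in them. Let $W\subseteq Z$ be induced by the vertices outside $\Delta\cup\Gamma$. Then $K,K'\subseteq W$, and every face of $Z$ has the form $\sigma\cup\gamma$, where $\sigma$ consists of vertices of $\Delta\cup\Gamma$ and $\gamma\in W$.

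Choose isomorphic subdivisions of $K$ and $K'$ and extend them to a subdivision of $W$. After one more barycentric subdivision of $W$, both are induced. Write $\gamma'$ for the resulting subdivision of $\gamma\in W$, and subdivide $Z$ by replacing each $\sigma\cup\gamma$ by $\sigma*\gamma'$. This leaves $\Delta$ and $\Gamma$ unchanged. Now identify $K$ with $K'$. Since they are induced, the result is a simplicial complex, which we again call $Z$.

This subdivision need not be stellar, so we have to restore the shellings. By Lemmas \ref{lem:stellar} and \ref{lem:derived}, we can star faces of the complexes $\gamma'$ until all pairs $(\gamma',E')$ are shellable, where $\gamma$ runs through the original nonempty faces of $W$, and $E$ through the possibly void unions of facets of $\partial\gamma$.

Consider a facet $F=\sigma\cup\gamma$ with $\gamma\neq\emptyset$ that occurs, with restriction face $R$, in one of the original shellings \eqref{eq:criterion}. Let $E$ consist of the faces of $\gamma$ that do not contain $R\cap\gamma$. Take a shelling $\gamma_1,\gamma_2,\dots$ of $(\gamma',E')$, with restriction faces $R_1,R_2,\dots$, and replace $F$ by $\sigma\cup\gamma_1,\sigma\cup\gamma_2,\dots$. These facets have the restriction faces $(R\cap\sigma)\cup R_i$. Euler characteristics have not changed, so all relations $\searrow$ hold again.

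We now have a zigzag from $\Delta$ to $\Gamma$ inside $Z$ with at most $s(\Delta)+s(\Gamma)$ peaks. Apply Theorem \ref{thm:IKN} with $X=\Delta\cup\Gamma$. By Lemma \ref{lem:stellar}, the zigzag survives with the same number of peaks.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:fine}(1)}
It remains to estimate $s(\Delta)$. A simplex is freely shellable, so $s(\Delta)\leq f_d(\Delta)$. In a sphere or ball of dimension at most $2$, every facet begins a shelling \cite{DK}. Hence vertex stars are freely shellable if $d\leq3$, and then $s(\Delta)\leq f_0(\Delta)$. This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:fine}(1) we use the classical cover of a manifold by $d+1$ balls. For $0\leq j\leq d$, consider the stars in $\sd^2\Delta$ of the barycenters of the $j$-faces of $\Delta$. They are pairwise disjoint balls, and as $j$ varies they cover $\Delta$. For fixed $j$, contract each of them to a point in the graph of $\sd^2\Delta$ and choose a spanning tree. The stars and the edges of this tree form a collapsible polyhedron, whose simplicial neighborhood in $\sd^4\Delta$ is a ball \cite[Chapter 3]{Zee}. By Lemma \ref{lem:derived}, these $d+1$ balls become freely shellable after enough further subdivisions. So $s(\sd^k\Delta)\leq d+1$ for all large $k$, and Theorem \ref{thm:cover} applies. \qed

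\section{Manifolds that need many peaks}\label{sec:lower}

\subsection{What one run of shellings can remove}
In all our examples $\partial\Delta$ is a sphere. Fix an arbitrary zigzag \eqref{eq:zigzag}. Let $N_0$ and $N_j$ be the closed manifolds obtained from $\Delta$ and $P_j$ by coning off the boundary with a new vertex. Let $D_j\subseteq N_j$ be generated by the facets outside $K_j$. In this section we put
\[
X_j=K_0\cap K_1\cap\dots\cap K_j,
\]
and we let $Y_j$ be generated by the faces of $X_{j-1}$ that are not in $X_j$.

\begin{lemma}\label{lem:ball}
For $1\leq j\leq p$, the complex $D_j$ is a combinatorial ball containing $Y_j$, and there is a homeomorphism $N_0\to N_j$ that is the identity on $X_{j-1}$. In particular, the inclusion $Y_j\subseteq N_0$ is null-homotopic.
\end{lemma}

\begin{proof}
The complex $D_j$ arises from the cone over $\partial P_j$ by inverse shellings, so it is a ball. It contains every face of $P_j$ outside $K_j$. By the same argument, both $N_{j-1}$ and $N_j$ are obtained by attaching a ball to $K_{j-1}$ along its boundary. So the identity of $K_{j-1}$ extends to a homeomorphism $N_{j-1}\to N_j$. Compose these homeomorphisms.
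\end{proof}

\subsection{Dimensions two and three}
Here the obstruction is a dense graph, of which each peak removes only a planar part.

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $d=2,3$]
For $n\geq2$, the orientable surface of genus $g_n=\binom{n-1}{2}$ has a triangulation $\Sigma_n$ whose graph is $K_{n,n,n}$ \cite{Whi,RY}. It is balanced, and all its vertices have degree $2n$.

Let $n$ be large and put $m=\lfloor n/20\rfloor$. Divide $g_n$ by $g_m$, and use Gauss's theorem to write the remainder as a sum of three triangular numbers. This expresses $g_n$ as a sum of boundedly many numbers $g_{m'}$ with $2\leq m'\leq m$. Form the connected sum of the corresponding surfaces $\Sigma_{m'}$ in a row, along disjoint triangles and respecting colors. We obtain a balanced surface $\Sigma'$ of genus $g_n$, with $O(n)$ vertices and with degrees at most $4m$.

Let $S$ be a point if $d=2$ and a $2$-colored $4$-cycle if $d=3$. Give $\Sigma_n\times S$ and $\Sigma'\times S$ the staircase triangulations obtained by ordering vertices by color. They are balanced, since $(v,w)$ can be given the sum of the colors of $v$ and $w$. Delete one facet from each to obtain $\Delta$ and $\Gamma$. These manifolds are PL homeomorphic and have $O(n)$ vertices, and the degrees in $\Gamma$ are less than $4(4m+1)\leq n$.

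Consider the graph $K_{n,n,n}\subseteq\Sigma_n\times\{w\}\subseteq\Delta$ for a vertex $w$ of $S$. As $X_p$ embeds in $\Gamma$, at least $3n^2/2$ edges of this graph lie in $Y_1\cup\dots\cup Y_p$. Project $N_0\cong\Sigma_n\times S$ to $\Sigma_n$. By Lemma \ref{lem:ball}, the edges in any one $Y_j$ form a null-homotopic subgraph of $\Sigma_n$. This subgraph lifts to the universal cover, so it is planar and has at most $9n$ edges. Hence $p\geq n/6$.
\end{proof}

\subsection{Dimension at least four}\label{sec:barrier}
We now build a barrier of bounded size that no ball can cross, and place many barriers in a row. The mechanism, which forces every gallery to leave a vertex and return to it later, is inspired by the counterexamples to the non-revisiting path conjecture of Mani and Walkup \cite{MW} and Santos \cite{San}. We must exclude all balls rather than just paths, and we use the fundamental group for this.

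Let $d\geq4$, and number the colors $1,\dots,d+1$. A \emph{gate} is a balanced $d$-sphere that is divided into two \emph{sides}, its \emph{front} and its \emph{back}, by a $(d-1)$-sphere, its \emph{wall}. Some vertices of the wall are \emph{marked}. We use two kinds of gates.
\begin{itemize}
\item A \emph{clique gate} has five marked vertices, of colors $1,\dots,5$. Its wall is the boundary of a $d$-simplex. Every ridge in the wall contains at least four marked vertices.
\item The gate $G(r;u,u')$ has marked vertices $r,u,u'$, where the color of $r$ differs from those of $u$ and $u'$. Its wall is the suspension, with apices $u$ and $u'$, of the boundary of a $(d-1)$-dimensional cross-polytope having $r$ as a vertex. The cross-polytope is colored with $d-1$ colors other than those of $u$ and $u'$. Every ridge in the wall contains $u$ or $u'$.
\end{itemize}
Different walls share marked vertices only.

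To \emph{join} a gate $G$ to a gate $G'$, let $\sigma$ be their set of common marked vertices. It will always be a vertex or an edge of both walls. Choose a facet containing $\sigma$ in the back of $G$ and one in the front of $G'$, whose other vertices lie neither in a wall nor in another chosen facet. Delete these two facets and identify their boundaries, respecting colors. We call the resulting $(d-1)$-sphere a \emph{tube}.

We require that in each gate the union of the wall and the chosen facets is an induced subcomplex. Such gates exist. Start from the suspension of the wall, create each required facet by starring facets repeatedly as in the proof of Lemma \ref{lem:tunnel}, and color it properly. Then star faces outside the union until it is induced, and apply Theorem \ref{thm:IKN}.

Let $S$ and $Z$ be clique gates with marked vertices $s_i$ and $z_i$ of color $i$, for $1\leq i\leq5$. For each $i$ fix a two-element set $J_i\subseteq\{3,4,5\}\setminus\{i\}$. For each $j\in J_i$ take six new marked vertices $q^{ij}_1,\dots,q^{ij}_6$ with a common color in $\{3,4,5\}\setminus\{i,j\}$. The \emph{trap} of $s_i$ is the gate $G(s_i;z_j,z_k)$, where $J_i=\{j,k\}$. The \emph{trap} of a vertex $q=q^{ij}_a$ is the gate $G(q;z_1,z_2)$. A \emph{barrier from $S$ to $Z$} is assembled as follows.
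\begin{enumerate}
\item For each $i$, join in a row $S$, eight further gates, and the trap of $s_i$. The eight gates are, for each $j\in J_i$ in turn, the gates $G(s_i;q^{ij}_a,q^{ij}_b)$ with $(a,b)=(1,2),(2,3),(4,5),(5,6)$, in this order.
\item For each $q=q^{ij}_a$, join the last gate of (1) that contains $q$ to the trap of $q$.
\item For each $i$ and each $j\in J_i$, join in a row the trap of $s_i$, the three gates $G(z_j;q^{ij}_a,q^{ij}_b)$ with $(a,b)=(1,3),(2,5),(4,6)$, and $Z$.
\item For $j=1,2$, split the four vertices $s_i$ with $i\neq j$ into two pairs $\{u,u'\}$. Join in a row the two gates $G(z_j;u,u')$ and $Z$. Join the trap of every vertex $q$ to the first gate of this row.
\item For each gate $G(z;u,u')$ introduced in (3) or (4), join the trap of $u$ and the trap of $u'$ to it.
\end{enumerate}

Now take clique gates $S^0,Z^0,S^1,\dots,Z^{n-1},S^n$ with disjoint sets of marked vertices. For each $t<n$ insert a barrier from $S^t$ to $Z^t$ and a barrier from $S^{t+1}$ to $Z^t$. Two barriers that meet at a clique gate use opposite sides of it. Call the resulting complex $N$. Let $\G$ be the graph whose nodes are the sides of all gates and whose edges are the walls and the tubes. The walls of the clique gates are bridges of $\G$.

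For a vertex $v$ of $N$, let $T_v\subseteq\G$ consist of the walls and tubes containing $v$. If $v$ is unmarked, $T_v$ has at most one edge. If $v$ is marked, $T_v$ is a tree. Indeed, within one barrier:
\begin{itemize}
\item for $s_i$, it is the row (1), with one or two gates attached by (5);
\item for $q$, it runs through one or two consecutive gates of (1), the trap of $q$, and one gate of (3);
\item for $z_j$ with $j\geq3$, it consists of rows (3), which meet only at $Z$;
\item for $z_1$ and $z_2$, it is a row (4), with the traps of all $q$ attached to its first gate.
\end{itemize}
The only edges that lie in two walls are $\{s_i,q^{ij}_2\}$ and $\{s_i,q^{ij}_5\}$, and each lies in the tube between those two walls. By the condition on induced subcomplexes, a face that lies in two gates and has an unmarked vertex belongs to a single tube. So the gates containing any given nonempty face are joined along that face in the pattern of a tree, and its link is a connected sum of spheres. Therefore $N$ is a closed balanced manifold, with $O(n)$ facets for fixed $d$.

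Let $U_t\subseteq N$ be generated by the facets that the wall of $S^t$ separates from the unused side of $S^0$.

\begin{lemma}\label{lem:barrier}
Let $0\leq t<n$, let $N'$ be a closed $d$-manifold containing $U_t$, and let $D\subseteq N'$ be a combinatorial $d$-ball with a facet outside $U_t$. Then $D$ contains no facet of $U_{t+1}$.
\end{lemma}

\begin{proof}
Assign each facet of $U_t$ to the side that contains it. Assign all other facets of $N'$ to the side of $S^t$ that is not in $U_t$. A gallery in $N'$ then determines a walk in $\G$, and a gallery of facets containing $v$ determines a walk in $T_v$. In particular, a closed gallery around a $(d-2)$-face gives a null-homotopic walk. Since $D$ is a simply connected manifold, the assignment on $D$ lifts to the universal cover $\widetilde\G$ of $\G$. The facets of $D$ containing $v$ are connected by galleries, so all crossings of ridges through $v$ take place in one lift of $T_v$.

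Suppose that the lemma fails. Then some gallery in $D$ begins by crossing the wall of $S^t$, ends by crossing the wall of $S^{t+1}$, and crosses neither in between. Its walk in the tree $\widetilde\G$ traverses every edge of the geodesic with the same ends. For each wall on this geodesic, fix one ridge at which the gallery crosses it. Let $\pi$ be the projection of the geodesic to $\G$. It is a walk without backtracking, which begins with $S^t$ and ends with $S^{t+1}$. We say that $\pi$ \emph{uses} the vertices of the fixed ridges at the corresponding gates. By the first paragraph,
\begin{equation}\label{eq:revisit}
\begin{gathered}
\text{if $\pi$ uses $v$ at two crossings, then $\pi$ stays in $T_v$}\\
\text{from the first of them to the second.}
\end{gathered}
\end{equation}
Put $S=S^t$ and $Z=Z^t$. The walk $\pi$ crosses $Z$. It does so only once: two crossings would use a common marked vertex $v$, and a walk without backtracking in the tree $T_v$ repeats no edge.

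\smallskip
\noindent{\sf Claim:} \emph{At some trap before $Z$, the walk $\pi$ uses a vertex $z_j$, and it leaves $T_{z_j}$ between this trap and $Z$.}
\smallskip

The part of $\G$ between the wall of $S$ and the walls of the traps is a tree, formed by (1) and (2). So $\pi$ follows this tree to a first trap $G$, where it uses some $z_j$. Assume that $\pi$ stays in $T_{z_j}$ from $G$ to $Z$.

{\sf Case 1:} $G$ is the trap of $s_i$. Then $j\in J_i$, and $\pi$ has crossed the whole row (1). Let $A$ be the set of indices $a$ such that $q^{ij}_a$ was used in that row. If $2\notin A$, then $1,3\in A$. If $5\notin A$, then $4,6\in A$. Otherwise $2,5\in A$. After $G$, the walk crosses the three gates of the row (3). At one of them it must therefore use a vertex $q^{ij}_a$ with $a\in A$. As $G$ does not contain this vertex, this contradicts \eqref{eq:revisit}.

{\sf Case 2:} $G$ is the trap of a vertex $q$. Then $j\in\{1,2\}$, and after $G$ the walk crosses both gates of the row (4). At $S$ it used at least four of the $s_i$, and hence both members of one of the two pairs. So it uses some $s_i$ at $S$ and again after $G$. As $G$ does not contain $s_i$, this contradicts \eqref{eq:revisit}. The claim follows.

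\smallskip
The claim also applies to the reversed walk in the barrier from $S^{t+1}$ to $Z$. It gives a trap after $Z$ at which $\pi$ uses some $z_k$, such that $\pi$ leaves $T_{z_k}$ between $Z$ and that trap. By \eqref{eq:revisit}, neither $z_j$ nor $z_k$ is used at $Z$. Since at most one marked vertex is unused there, $j=k$. But then $\pi$ uses $z_j$ at both traps and leaves $T_{z_j}$ in between, which again contradicts \eqref{eq:revisit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $d\geq4$]
Let $\Delta$ arise from $N$ by deleting a facet in the unused side of $S^0$, and let $\Gamma=\sd\Delta$. Both are balanced and have $O(n)$ facets. Suppose that a zigzag from $\Delta$ to $\Gamma$ has $p<n$ peaks.

We have $U_0\subseteq K_0$. If $t<p$ and $U_t\subseteq K_t$, then $U_t\subseteq N_{t+1}$, and the ball $D_{t+1}$ has facets outside $U_t$, namely those of the cone. By Lemma \ref{lem:barrier}, $U_{t+1}\subseteq K_{t+1}$. Hence $U_{n-1}\subseteq U_p\subseteq K_p\cong\Gamma$.

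So $K_p$ contains the wall of $S^n$, together with the facets on both sides of it. Every clique in a barycentric subdivision is a face, so $K_p$ also contains the $d$-simplex bounded by this wall. Then some ridge lies in three facets, which is impossible. Thus $p\geq n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fine}(2)}
We use the cup-length argument of Lusternik and Schnirelmann. Let $\Lambda$ be a triangulation of $\mathbb{RP}^d$ with one facet deleted, and put $\Delta=\sd^k\Lambda$ and $\Gamma=\sd^l\Lambda$. The quotient $|\Lambda|/|\partial\Lambda|$ is a closed manifold, and the edges of $\Gamma$ become arbitrarily short in it as $l$ grows. Choose $l>k$ so large that every loop made of at most $f_0(\Delta)$ edges of $\Gamma$ is null-homotopic in this quotient.

Consider a zigzag from $\Delta$ to $\Gamma$; it has $p\geq1$ peaks. Let $x$ generate $H^1(N_0;\mathbb Z/2)$. By Lemma \ref{lem:ball}, $x$ vanishes on each $Y_j$. Collapsing the ball $D_p$ gives a homotopy equivalence $N_p\to|\Gamma|/|\partial\Gamma|$, which sends each edge to the image of an edge of $\Gamma$ or to a point. A cycle in the graph of $X_{p-1}$ has at most $f_0(\Delta)$ edges, so it is null-homotopic in $N_p$. By Lemma \ref{lem:ball}, it is null-homotopic in $N_0$. Thus $x$ vanishes on $X_{p-1}$ as well.

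The $p$ subcomplexes $Y_1,\dots,Y_{p-1},X_{p-1}$ cover $\Delta$, so $x^p$ vanishes on $\Delta$. Since $\Delta\simeq\mathbb{RP}^{d-1}$ and $x^{d-1}$ does not vanish there, $p\geq d$. \qed

\section{Open problems}\label{sec:open}

\subsection{Fixed topology and low dimensions}
The PL types of the manifolds in Theorem \ref{thm:sharp} grow with their size. For $d=2,3$ our examples also have quadratically many facets. We leave both of the following questions open.

\begin{question}
Can linearly many peaks be necessary within one PL type, for instance for balls? For $d=2,3$, can the required number of peaks be linear in the number of facets?
\end{question}

\subsection{Fine subdivisions}
The two bounds in Theorem \ref{thm:fine} differ by a factor of about two.

\begin{question}
What is the smallest number that can replace $2d+2$ in Theorem \ref{thm:fine}(1)? Does a bound depending only on $d$ hold after a single barycentric subdivision?
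\end{question}

\begin{thebibliography}{IKN17}

\bibitem[AB17]{AB}
K.~A. Adiprasito and B.~Benedetti.
Subdivisions, shellability, and collapsibility of products.
{\em Combinatorica}, 37(1):1--30, 2017.

\bibitem[AI15]{AI}
K.~A. Adiprasito and I.~Izmestiev.
Derived subdivisions make every PL sphere polytopal.
{\em Israel J. Math.}, 208:443--450, 2015. arXiv:1311.2965.

\bibitem[AP24]{AP}
K.~A. Adiprasito and I.~Pak.
All triangulations have a common stellar subdivision.
arXiv:2404.05930.

\bibitem[BH20]{BH}
B.~A. Burton and A.~He.
Connecting $3$-manifold triangulations with unimodal sequences of elementary moves.
arXiv:2012.02398.

\bibitem[BM71]{BM}
H.~Bruggesser and P.~Mani.
Shellable decompositions of cells and spheres.
{\em Math. Scand.}, 29:197--205, 1971.

\bibitem[Coh73]{Coh}
M.~M. Cohen.
{\em A course in simple-homotopy theory}.
Springer, 1973.

\bibitem[DK78]{DK}
G.~Danaraj and V.~Klee.
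A representation of $2$-dimensional pseudomanifolds and its use in the design of a linear-time shelling algorithm.
{\em Ann. Discrete Math.}, 2:53--63, 1978.

\bibitem[IKN17]{IKN}
I.~Izmestiev, S.~Klee, and I.~Novik.
Simplicial moves on balanced complexes.
{\em Adv. Math.}, 320:82--114, 2017.

\bibitem[JKV18]{JKV}
M.~Juhnke-Kubitzke and L.~Venturello.
Balanced shellings and moves on balanced manifolds.
arXiv:1804.06270.

\bibitem[Mar58]{Mar}
A.~A. Markov.
The insolubility of the problem of homeomorphy.
{\em Dokl. Akad. Nauk SSSR}, 121:218--220, 1958.

\bibitem[MW80]{MW}
P.~Mani and D.~W. Walkup.
A $3$-sphere counterexample to the $W_v$-path conjecture.
{\em Math. Oper. Res.}, 5(4):595--598, 1980.

\bibitem[Pac91]{Pac}
U.~Pachner.
P.L. homeomorphic manifolds are equivalent by elementary shellings.
{\em European J. Combin.}, 12(2):129--145, 1991.

\bibitem[PB80]{PB}
J.~S. Provan and L.~J. Billera.
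Decompositions of simplicial complexes related to diameters of convex polyhedra.
{\em Math. Oper. Res.}, 5(4):576--594, 1980.

\bibitem[RS82]{RS}
C.~P. Rourke and B.~J. Sanderson.
{\em Introduction to piecewise-linear topology}.
Springer, 1982.

\bibitem[RY70]{RY}
G.~Ringel and J.~W.~T. Youngs.
Das Geschlecht des symmetrischen vollst\"andigen dreif\"arbbaren Graphen.
{\em Comment. Math. Helv.}, 45:152--158, 1970.

\bibitem[San12]{San}
F.~Santos.
A counterexample to the Hirsch conjecture.
{\em Ann. of Math. (2)}, 176(1):383--412, 2012.

\bibitem[Whi69]{Whi}
A.~T. White.
The genus of the complete tripartite graph $K_{mn,n,n}$.
{\em J. Combin. Theory}, 7:283--285, 1969.

\bibitem[Zee63]{Zee}
E.~C. Zeeman.
{\em Seminar on combinatorial topology}.
Institut des Hautes \'Etudes Scientifiques, 1963.

\end{thebibliography}

\end{document}
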